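\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\sHom}{\mathcal{H}\!om}
\newcommand{\sEnd}{\mathcal{E}\!nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ker}{Ker}
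\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{coro*}{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Lifting coherent sheaves via radical flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a K3 or abelian surface over an algebraically closed field, and let $\cX$ be a projective deformation of $X$ over a complete local ring. We prove that if all line bundles on $X$ lift to $\cX$, then so do all coherent sheaves and all bounded complexes of them. The sheaves need not be simple or semistable, and the base ring is not enlarged. In odd characteristic, it follows that a K3 surface of finite height has one lift to the Witt vectors carrying lifts of all its sheaves, whereas a supersingular K3 surface has a vector bundle that does not lift to characteristic zero. The proof lifts the \textit{radical flag} of a semistable sheaf, one layer at a time. It also shows that every Higgs bundle on a curve lifts to every deformation of the curve.
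\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field. Let $R$ be a complete Noetherian local ring with residue field $k$, such as $k[[t]]$ or, in positive characteristic, the ring of Witt vectors $W(k)$. Let $\cX$ be a smooth projective surface over $R$, with closed fibre $X$. Which coherent sheaves on $X$ are reductions of $R$-flat coherent sheaves on $\cX$?

On K3 and abelian surfaces, an argument of Mukai \cite{Mu} answers this question for sheaves $E$ that are \textit{simple}, meaning that $\End(E)=k$. Such a sheaf lifts exactly when its determinant does. For other sheaves the obstruction group $\Ext^2(E,E)=\End(E)^\vee$ can be arbitrarily large, and a lift modulo $p^2$ may fail to extend modulo $p^3$ (Example \ref{ExObstructed}). Obstructed deformation problems tend to contain non-liftable objects, as Vakil \cite{Va} showed for sheaves on projective spaces. We prove that on these surfaces this does not happen, unless it already happens for a line bundle.

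Consider the following two settings.
\begin{itemize}
\item[(I)] $X$ is a K3 or abelian surface, and every line bundle on $X$ lifts to $\cX$.
\item[(II)] The characteristic of $k$ is not $2$ or $3$, $X$ is an Enriques or bielliptic surface, and every line bundle on the canonical cover of $X$ lifts to the corresponding \'etale cover of $\cX$.
\end{itemize}

\begin{thm*}(See Corollary \ref{CoroAll})\\
In settings (I) and (II), every coherent sheaf on $X$ lifts to $\cX$, and every object of $D^b(X)$ lifts to a perfect complex on $\cX$.
\end{thm*}

In setting (I) the characteristic is arbitrary, and the hypothesis on line bundles is clearly necessary. For K3 surfaces in odd characteristic, one can say exactly when all sheaves lift to characteristic zero.

\begin{coro*}(See Corollary \ref{CoroK3})\\
Let $X$ be a K3 surface over $k$, of characteristic $p>2$. If $X$ has finite height, there is a smooth projective lift of $X$ over $W(k)$ to which all coherent sheaves lift. If $X$ is supersingular, it carries a vector bundle of rank $21$ that lifts to no projective deformation of $X$ in characteristic zero.
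\end{coro*}

For example, on a K3 surface of finite height, all iterated Frobenius pull-backs and push-forwards of vector bundles lift to characteristic zero.

The Theorem rests on a statement about one sheaf at a time (Theorem \ref{ThmMain}). Suppose that twisting by the canonical bundle does not change Hilbert polynomials along the support of $E$. We then call $E$ \textit{neutral}, and we prove that \textit{a neutral sheaf lifts as soon as its stable factors do.} Here is the reason. Given lifts of two sheaves $A$ and $B$, Serre duality shows that all extensions of $A$ by $B$ lift if and only if all morphisms $B\to A\otimes\omega_X$ lift. Along the Harder--Narasimhan filtration, there are no nonzero such morphisms. Along the radical filtration of a semistable sheaf there may be many. However, they all factor through a morphism between two consecutive layers, and the layers can be lifted so that these morphisms persist.

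Sheaves with proper support on the cotangent bundle of a curve are neutral. This gives a lifting theorem with no hypothesis.

\begin{coro*}(See Corollary \ref{CoroHiggs})\\
Let $\cC$ be a smooth projective curve over $R$. Every Higgs bundle on its closed fibre lifts to a Higgs bundle on $\cC$.
\end{coro*}

\begin{rem*}
In an algebraic family, the lifts exist over an \'etale neighbourhood of the given point (Corollary \ref{CoroEtale}). The argument also applies to Calabi--Yau categories of dimension two, such as Kuznetsov components of cubic fourfolds (Section \ref{SectCY}).
\end{rem*}

\subsection*{Comparison with earlier work}\hfill\\
Mukai's theorem on simple sheaves \cite{Mu} has been extended in several directions. Artamkin \cite{Ak} identified the trace of the obstruction with the obstruction for the determinant, and Kaur \cite{Ka} used this in mixed characteristic. Inaba \cite{In} treated simple complexes. Simple objects in families of Kuznetsov components, and then of Calabi--Yau categories of dimension two, were treated in \cite[Theorem 31.1]{B+} and \cite[Theorem 1.4]{Pe}. Our Lemma \ref{LemQuot} and Proposition \ref{PropMukai} are Mukai's argument. We reproduce it because we need it over an arbitrary base and in every rank.

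The semiregularity theorems of Buchweitz--Flenner \cite{BF}, and their recent extension by Perry \cite{Pe2}, do not go further on our surfaces. On a K3 or abelian surface, a nonzero sheaf is semiregular only if it is simple. Bloch, Esnault and Kerz \cite{BEK} work in any dimension, but they deform classes in $K_0$ and not individual sheaves.

Some strictly semistable sheaves can be reached by counting dimensions. For a generic polarisation, the local models of their moduli spaces are often complete intersections of the expected dimension; see \cite{KLS} over $\mathbb C$. Such an argument produces a lift only after a finite, possibly ramified, extension of $R$, and it does not cover unstable sheaves. To our knowledge, the liftability of arbitrary sheaves in setting (I) was open, even allowing such an extension.

Three ingredients of our proof have precedents. The vanishing of obstructions along a Harder--Narasimhan filtration goes back to Dr\'ezet and Le Potier \cite{DLP}. Lusztig \cite[\S 12]{Lu} controls extensions of modules over a preprojective algebra by fixing the multiplicity of a simple module in their top. Conti, Demarche and Florence \cite{CDF} lift triangular representations of local Galois groups and surface groups step by step. We use two of their devices: lifting a flag in such a way that its degeneracies persist, and twisting its graded pieces by successive powers of the dualising object.

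Finally, the lifts of K3 surfaces of finite height that preserve the Picard group are due to Lieblich and Maulik \cite{LM}.

\section{Notation and conventions}

Throughout, $(R,\m)$ is a complete Noetherian local ring with algebraically closed residue field $k$. The morphism $\cX\to\Spec R$ is smooth and projective, and its closed fibre $X$ is a connected surface. We fix a relatively ample line bundle $\cO(1)$. A subscript $\Lambda$ denotes base change to a quotient $\Lambda$ of $R$.

A \textit{small extension} is a surjection $\Lambda'\to\Lambda$ between Artinian quotients of $R$, whose kernel $J$ is isomorphic to $k$. We always fix a generator of $J$. Refining the $\m$-adic filtration exhibits $R$ as the limit of a tower of small extensions.

\subsection{Lifts and twists}
A \textit{lift} of a coherent sheaf $E$ on $X$ is an $R$-flat coherent sheaf $\cE$ on $\cX$, with an isomorphism $\cE\otimes_Rk\simeq E$. A lift of a vector bundle is a vector bundle. A lift of an object $E$ of $D^b(X)$ is a perfect complex $\cE$ on $\cX$, with an isomorphism $\cE\otimes^L_Rk\simeq E$. Since $\cX$ is smooth over $R$, every $R$-flat coherent sheaf is perfect. We write lifts in calligraphic letters, and their reductions in the corresponding roman letters.

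For $j\in\mathbb Z$, set
\[\cE\tw j:=\cE\otimes\omega_{\cX/R}^{\otimes j},\qquad E\tw j:=E\otimes\omega_X^{\otimes j}.\]
If $E$ lifts, then so does $E\tw j$.

\subsection{Stability}\label{SectStab}
Stability means Gieseker stability with respect to $\cO(1)$, for pure sheaves of dimension $0$, $1$ or $2$. We use the following facts from \cite[\S\S 1.1--1.5]{HL}.
\begin{itemize}
\item[(S1)] The semistable sheaves with a given reduced Hilbert polynomial $q$, together with $0$, form an abelian category $\mathbf{S}_q$ of finite length. Kernels and cokernels in $\mathbf S_q$ are those of sheaves. Its irreducible objects are the stable sheaves, and these have endomorphism ring $k$. Its semisimple objects are called polystable.
\item[(S2)] For semistable sheaves $A$ and $B$, write $B\succ A$ if $\dim B<\dim A$, or if the dimensions are equal and $B$ has the strictly larger reduced Hilbert polynomial. If $B\succ A$, then $\Hom(B,A)=0$.
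\item[(S3)] Every coherent sheaf $E$ has a unique filtration $0=E_0\subset\dots\subset E_m=E$ whose factors $A_j=E_j/E_{j-1}$ are semistable, with $A_1\succ\dots\succ A_m$. It refines the torsion filtration, and we call it the Harder--Narasimhan filtration.
\end{itemize}
The \textit{stable factors} of $E$ are the Jordan--H\"older factors of the $A_j$.

\section{Serre duality and neutral sheaves}

In this section we introduce the class of sheaves to which the method applies. We then prove Lemma \ref{LemDual}, which replaces the lifting of extensions by the lifting of morphisms.

\begin{defi}(neutral sheaf)\\
A coherent sheaf $E$ on $X$ is neutral if, for every coherent sheaf $F$ with $\Supp F\subset\Supp E$ as sets, the sheaves $F$ and $F\tw1$ have the same Hilbert polynomial.
\end{defi}

\begin{ex}\label{ExNeutral}
If $\omega_X$ is numerically trivial, every coherent sheaf is neutral, by Riemann--Roch. On any surface, $E$ is neutral if $\omega_X$ is trivial on an open neighbourhood of $\Supp E$.
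\end{ex}

\begin{rem}\label{RemNeutral}
Subquotients and twists of a neutral sheaf $E$ are neutral. Twisting therefore gives a bijection between subsheaves of $E$ and of $E\tw j$ that preserves Hilbert polynomials. Hence, if $E$ lies in $\mathbf S_q$, so does $E\tw j$. If moreover $E$ is stable or polystable, so is $E\tw j$.
\end{rem}

\begin{lem}\label{LemDual}
Let $\cA$ and $\cB$ be perfect complexes on $\cX$. The following are equivalent.
\begin{enumerate}
\item The map $\Hom(\cB,\cA\tw1)\to\Hom(B,A\tw1)$ is onto.
\item The map $\Ext^1(\cA,\cB)\to\Ext^1(A,B)$ is onto.
\item For every quotient $\Lambda$ of $R$, the map $\Ext^1(\cA,\cB)\to\Ext^1_{\cX_\Lambda}(\cA_\Lambda,\cB_\Lambda)$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\cX$ is proper and flat over $R$, the complex $\RHom(\cA,\cB)$ is perfect over $R$, and its formation commutes with derived base change. Represent it by a minimal complex $(K^\bullet,d)$, that is, a bounded complex of finite free modules with $d\equiv0$ modulo $\m$. For any such complex, $H^i(K\otimes k)=K^i\otimes k$. By Nakayama's lemma, applied to $\Ker(d^i)\subset K^i$, we get
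\begin{equation}\label{EqMin}
H^i(K)\to H^i(K\otimes k)\text{ is onto}\iff d^i=0.
\end{equation}
Thus (2) means that $d^1\colon K^1\to K^2$ vanishes. In that case $H^1(K\otimes\Lambda)$ is the cokernel of $d^0\otimes\Lambda$, and (3) follows. Clearly (3) implies (2).

Grothendieck--Serre duality for $\cX\to\Spec R$ \cite[III.11]{Ha} gives
\[\RHom(\cB,\cA\tw1)\simeq\Hom_R(K,R)[-2].\]
The right-hand side is again a minimal complex. Its differential in degree $0$ is the transpose of $d^1$, up to sign. By \eqref{EqMin} for this complex, (1) also means that $d^1=0$.
\end{proof}

\section{Stable objects, on surfaces and on curves}

Here we check that stable factors lift in each of our settings. The arguments are classical.

\begin{lem}\label{LemQuot}
Let $\cP$ be a vector bundle on $\cX$, and let
\[0\to G\to P\to S\to0\]
be an exact sequence on $X$, with $G$ locally free. Let $\Lambda'\to\Lambda$ be a small extension. Let $\cG\subset\cP_\Lambda$ be a subsheaf with $\Lambda$-flat quotient, which reduces to $G$. There is a class $o\in\Ext^1(G,S)$ with the following properties.
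\begin{enumerate}
\item If $o=0$, then $\cG$ extends to a subsheaf of $\cP_{\Lambda'}$ with $\Lambda'$-flat quotient.
\item Let $\delta\colon\Ext^1(G,S)\to H^2(X,\sEnd\, G)$ be the connecting map. If $\det\cG$ extends to $\cX_{\Lambda'}$, then $\tr\delta(o)=0$ in $H^2(X,\cO_X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaf $\cG$ is $\Lambda$-flat and its reduction is locally free, so it is locally free, say of rank $r$. Trivialise it on an affine open cover $(U_i)$. Lift the inclusion of $\cG$ to maps $u_i\colon\cO^r\to\cP_{\Lambda'}$ on $U_i$. Lift the transition matrices to invertible matrices $g_{ij}$. The differences
\[b_{ij}:=u_ig_{ij}-u_j\]
vanish modulo $J$, so they form a $1$-cochain with values in $\sHom(G,P)$. We have
\[b_{ij}g_{jl}+b_{jl}-b_{il}=u_i\,(g_{ij}g_{jl}-g_{il}).\]
Write $g_{ij}g_{jl}g_{il}^{-1}=1+c_{ijl}$, where $c$ is a $2$-cocycle with values in $\sEnd\, G$. The identity says that the coboundary of $b$ is the image of $c$ in $\sHom(G,P)$. Hence the image of $b$ in $\sHom(G,S)$ is a cocycle. Its class $o$ satisfies $\delta(o)=[c]$. Since $\det(1+c)=1+\tr c$, the class $[\tr c]$ is the obstruction to extending $\det\cG$. This proves (2).

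Suppose that $o=0$. After changing the $u_i$ by multiples of $J$, the $b_{ij}$ take values in $G$. After changing the $g_{ij}$ by multiples of $J$, they vanish. The images of the $u_i$ then glue to a subsheaf of $\cP_{\Lambda'}$. Each $u_i$ is injective modulo $\m$, so its cokernel is flat \cite[Theorem 22.5]{Ma}. This proves (1).
\end{proof}

\begin{rem}\label{RemQuot}
Suppose that $o=0$ for all small extensions and all $\cG$. Going up a tower of small extensions, we get an $R$-point of the Quot scheme of $\cP$. Hence both $G$ and $S$ lift.
\end{rem}

\begin{prop}(after Mukai)\label{PropMukai}\\
Let $S$ be a pure sheaf of positive dimension on $X$. It lifts in each of the following cases.
\begin{enumerate}
\item $\Ext^2(S,S)=0$.
\item $X$ is a K3 or abelian surface, $S$ is simple, and $\det S$ lifts.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $n$ such that $S(n)$ is globally generated and has no higher cohomology. Put $\cP=\cO(-n)^N$, with $N$ large enough for there to be a surjection $P\to S$. Its kernel $G$ is locally free, because $S$ has depth at least $1$ at every closed point. By the choice of $n$,
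\[\Ext^1(G,S)\simeq\Ext^2(S,S).\]
Case (1) follows from Remark \ref{RemQuot}.

In case (2), $\Ext^1(G,S)\simeq\End(S)^\vee$ is one-dimensional. Let $e\in\Ext^1(S,G)$ be the class of the extension $P$. It is nonzero. Indeed, a splitting would give a nonzero map $S(n)\to\cO_X\simeq\omega_X$, contradicting $H^2(X,S(n))=0$. Up to sign, the linear form $\tr\circ\delta$ is the Serre duality pairing with $e$. It is therefore nonzero, hence injective.

By Lemma \ref{LemQuot} and Remark \ref{RemQuot}, it remains to see that $\det\cG$ always extends from $\Lambda$ to $\Lambda'$. The line bundle $\det G=\det P\otimes(\det S)^{-1}$ has a lift $\cL$. Then $\det\cG\otimes\cL_\Lambda^{-1}$ is a deformation of $\cO_X$. If $X$ is a K3 surface, this deformation is trivial, since $H^1(X,\cO_X)=0$. If $X$ is abelian, then $\cX$ has a section by Hensel's lemma. It is thus an abelian scheme, and its dual is smooth over $R$ \cite[Theorem 6.14 and Proposition 6.7]{GIT}. So every deformation of $\cO_X$ extends.
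\end{proof}

\begin{rem}\label{RemPoint}
A stable sheaf of dimension zero is the structure sheaf of a closed point. It lifts to the structure sheaf of a section of $\cX$ through that point.
\end{rem}

In setting (II), the order $n$ of $\omega_X$ is invertible in $k$. The canonical cover
\[\pi\colon Y=\Spec_X\Big(\bigoplus_{j=0}^{n-1}\omega_X^{\otimes j}\Big)\to X\]
is \'etale, and $Y$ is a K3 or abelian surface \cite{BM}. This cover extends uniquely to a finite \'etale cover $\cY\to\cX$ \cite[X.2.1]{SGA}. The hypothesis in (II) is that all line bundles on $Y$ lift to $\cY$.

\begin{prop}\label{PropStable}
In settings (I) and (II), every stable sheaf on $X$ lifts.
\end{prop}

\begin{proof}
Let $S$ be stable. By Remark \ref{RemPoint}, we may assume that $\dim S>0$. In setting (I), apply Proposition \ref{PropMukai}(2).

In setting (II), we may assume that $\Ext^2(S,S)\neq0$, by Proposition \ref{PropMukai}(1). Then $\Hom(S,S\tw1)\neq0$. Both sheaves are stable with the same Hilbert polynomial, so there is an isomorphism $\phi\colon S\otimes\omega_X\to S$. Through the trivialisation of $\omega_X^{\otimes n}$, its $n$-th iterate is a nonzero scalar. Rescale $\phi$ so that this scalar is $1$. Then $\phi$ makes $S$ a $\pi_*\cO_Y$-module, so $S=\pi_*S'$ for a pure sheaf $S'$ on $Y$. It is simple, since $\End(S')\subset\End(S)$. By Proposition \ref{PropMukai}(2), it lifts to $\cY$. The direct image of its lift is a lift of $S$.
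\end{proof}

Let $\cC$ be a smooth projective curve over $R$, with connected closed fibre $C$. A Higgs bundle on $C$ is a vector bundle $V$ with a morphism $\theta\colon V\to V\otimes\omega_C$. Higgs bundles on $\cC$ are defined in the same way, using $\omega_{\cC/R}$.

\begin{prop}\label{PropSimpleHiggs}
A Higgs bundle $(V,\theta)$ on $C$ with $\End(V,\theta)=k$ lifts to $\cC$.
\end{prop}

\begin{proof}
By Grothendieck's existence theorem, it suffices to extend any lift $(\cV,\vartheta)$ along a small extension $\Lambda'\to\Lambda$. The bundle $\cV$ extends, since $H^2(C,\sEnd\, V)=0$. Choose an extension, and local extensions of $\vartheta$. Their differences define a class $o\in H^1(C,\sEnd\, V\otimes\omega_C)$, which vanishes if and only if $\vartheta$ extends. Changing the extension of $\cV$ by $\eta\in H^1(C,\sEnd\, V)$ changes $o$ by $\pm[\eta,\theta]$.

By Serre duality, the orthogonal of the image of $\eta\mapsto[\eta,\theta]$ is the space of endomorphisms of $V$ commuting with $\theta$. That space is $k\cdot\mathrm{Id}$. So the image is the kernel of the trace map to $H^1(C,\omega_C)$. Now $\tr o$ is the obstruction to extending the differential form $\tr\vartheta$. It vanishes, because $H^0(\cC,\omega_{\cC/R})$ commutes with base change. Hence $o=0$ for a suitable extension of $\cV$.
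\end{proof}

\section{Gluing lifts along an extension}

In this section, the surface $X$ is arbitrary.

\begin{defi}(compatible lifts)\\
Let $\cA$ and $\cB$ be lifts of $A$ and $B$. We say that $\cB$ is compatible with $\cA$ if every morphism $B\to A\tw1$ is the reduction of a morphism $\cB\to\cA\tw1$.
\end{defi}

\begin{lem}\label{LemGlue}
Assume that $\cB$ is compatible with $\cA$.
\begin{enumerate}
\item Suppose that $\cA$ and $\cB$ are $R$-flat sheaves, and let $\Lambda$ be a quotient of $R$. Every extension of $\cA_\Lambda$ by $\cB_\Lambda$ on $\cX_\Lambda$ is the reduction of an extension
\[0\to\cB\to\cE\to\cA\to0.\]
The sheaf $\cE$ is $R$-flat.
\item Every distinguished triangle $B\to E\to A\to B[1]$ is isomorphic, by the identity on $A$ and $B$, to the reduction of a triangle $\cB\to\cE\to\cA\to\cB[1]$ of perfect complexes.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{LemDual}, the class of the extension, or of the triangle, comes from a class in $\Ext^1(\cA,\cB)$. Take the corresponding extension, or triangle. In (1), the sheaf $\cE$ is flat because $\cA$ and $\cB$ are. The sequence stays exact after reduction, and its class is then the reduction of the chosen class.
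\end{proof}

\begin{lem}\label{LemComplex}
An object $E$ of $D^b(X)$ lifts if all its cohomology sheaves do.
\end{lem}

\begin{proof}
We use induction on the number of nonzero cohomology sheaves. Let $n$ be the largest degree in which one occurs. Put $B=\tau_{<n}E$ and $A=\mathcal H^n(E)[-n]$. Both lift. For degree reasons $\Hom(B,A\tw1)=0$, so any two lifts are compatible. Apply Lemma \ref{LemGlue}(2).
\end{proof}

\section{Lifting radical flags}

Some care is needed in choosing lifts, since a sheaf that is not simple can have lifts that do not extend further.

\begin{ex}\label{ExObstructed}
Let $R=W(k)$, and let $x$ be a closed point of $X$. Write the completed local ring of $\cX$ at $x$ as $R[[s,t]]$. Choose $M,N\in\mathrm M_2(R)$ that do not commute modulo $p$. Letting $s$ and $t$ act by $pM$ and $pN$ defines a lift of $k(x)^{\oplus2}$ modulo $p^2$. Any two matrices congruent to $pM$ and $pN$ modulo $p^2$ have commutator $p^2[M,N]\neq0$ modulo $p^3$. So this lift does not extend modulo $p^3$.
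\end{ex}

\subsection{Radical flags}\label{SectRad}

Let $E\in\mathbf S_q$ be a neutral semistable sheaf, all of whose stable factors lift.

For $F\in\mathbf S_q$, let $\rad F$ be the intersection of the maximal proper subobjects of $F$. The quotient $F/\rad F$ is polystable. Every morphism from $F$ to a polystable object of $\mathbf S_q$ factors through it. Put $E^0=E$ and $E^{i+1}=\rad E^i$. This gives the radical filtration
\[E=E^0\supset E^1\supset\dots\supset E^\ell=0,\]
whose layers $T^i:=E^i/E^{i+1}$ are polystable.

Consider the stable sheaves that are twists of stable factors of $E$. For each isomorphism class, fix a representative $S$ and \textit{one} lift $[S]$. If $T$ is a direct sum of such sheaves, fix a decomposition $T\simeq\bigoplus_SS^{m_S}$, and put
\[[T]:=\bigoplus_S[S]^{m_S}.\]
By (S1), a morphism between two such sums is a family of matrices with entries in $k$. Lifting these entries to $R$, we see that
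\begin{equation}\label{EqPoly}
\Hom([T],[T'])\to\Hom(T,T')\quad\text{is onto.}
\end{equation}
We lift the $i$-th layer to
\[\cT^i:=\big[\,T^i\tw{-i}\,\big]\tw i.\]

\begin{defi}(radical flag)\\
Let $\Lambda$ be a nonzero quotient of $R$. A radical flag for $E$ over $\Lambda$ is a chain of coherent sheaves $\cF^0\supset\dots\supset\cF^\ell=0$ on $\cX_\Lambda$, together with:
\begin{enumerate}
\item isomorphisms $\cF^i/\cF^{i+1}\simeq\cT^i_\Lambda$;
\item an isomorphism of its reduction with $E^\bullet$, inducing the identity on each $T^i$.
\end{enumerate}
\end{defi}

\begin{rem}
By (1), each $\cF^i$ is $\Lambda$-flat. Over $k$, the radical filtration is itself a radical flag. The lift in Example \ref{ExObstructed} does not underlie a radical flag. There $\ell=1$, and a radical flag consists of two copies of the same lift of $k(x)$.
\end{rem}

\begin{prop}(step-by-step lifting of radical flags)\label{PropRad}\\
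Every radical flag for $E$ over a quotient $\Lambda$ of $R$ is the reduction of a radical flag over $R$. In particular, $E$ lifts.
\end{prop}

\begin{proof}
Let $\cF^\bullet$ be the given flag. By descending induction on $i$, we construct a chain $\cE^i\supset\dots\supset\cE^\ell=0$ on $\cX$, with graded pieces $\cT^i,\dots,\cT^{\ell-1}$. We also identify its base change to $\Lambda$ with $\cF^i\supset\dots\supset\cF^\ell$, compatibly with the graded pieces. Start with $\cE^{\ell-1}=\cT^{\ell-1}$.

Suppose that $\cE^{i+1}$ has been constructed. We claim that it is compatible with $\cT^i$. Let
\[f\colon E^{i+1}\to T^i\tw1\]
be a morphism. By Remark \ref{RemNeutral}, its target is a polystable object of $\mathbf S_q$. Hence $f$ factors through a morphism $\bar f\colon T^{i+1}\to T^i\tw1$. Twisting by $-i-1$ gives
\[\Hom\big(\cT^{i+1},\cT^i\tw1\big)=\Hom\Big(\big[T^{i+1}\tw{-i-1}\big],\big[T^i\tw{-i}\big]\Big).\]
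By \eqref{EqPoly}, the morphism $\bar f$ lifts. Composing its lift with the projection $\cE^{i+1}\to\cT^{i+1}$ gives a lift of $f$. This proves the claim.

By Lemma \ref{LemGlue}(1), the extension
\[0\to\cF^{i+1}\to\cF^i\to\cT^i_\Lambda\to0\]
is the reduction of an extension $\cE^i$ of $\cT^i$ by $\cE^{i+1}$. This completes the induction. The last assertion is the case $\Lambda=k$.
\end{proof}

\subsection{Arbitrary neutral sheaves}

We come to the main result.

\begin{thm}\label{ThmMain}
Let $E$ be a neutral coherent sheaf on $X$. If every stable factor of $E$ lifts to $\cX$, then $E$ lifts to $\cX$. The lift can be chosen so that the Harder--Narasimhan filtration of $E$, and the radical filtrations of its factors, lift as well.
\end{thm}

We first draw the consequences.

\begin{coro}\label{CoroAll}
\begin{enumerate}
\item In settings (I) and (II), every coherent sheaf on $X$ lifts, and so does every object of $D^b(X)$.
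\item Let $X$ be a K3 or abelian surface, with no hypothesis on $\cX$. A coherent sheaf on $X$ lifts if the determinants of its stable factors lift.
\end{enumerate}
\end{coro}

\begin{proof}
All sheaves are neutral, by Example \ref{ExNeutral}. For (1), combine Theorem \ref{ThmMain} with Proposition \ref{PropStable} and Lemma \ref{LemComplex}. For (2), combine it with Proposition \ref{PropMukai} and Remark \ref{RemPoint}.
\end{proof}

\begin{coro}\label{CoroHiggs}
Let $\cC$ be a smooth projective curve over $R$, with connected closed fibre $C$. Every Higgs bundle on $C$ lifts to $\cC$.
\end{coro}

\begin{proof}
Let $\cU$ be the total space of $\omega_{\cC/R}$. Let $\cX\supset\cU$ be the ruled surface obtained by adding a section at infinity. Direct image to $\cC$ identifies coherent sheaves on $\cX$ supported in $\cU$ with pairs $(\cV,\vartheta)$, where $\cV$ is coherent on $\cC$ and $\vartheta\colon\cV\to\cV\otimes\omega_{\cC/R}$. This is the spectral correspondence \cite{BNR}. It also holds over $k$. Since $\cU\to\cC$ is affine, it preserves $R$-flatness and commutes with reduction.

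Let $E$ be the sheaf on $X$ attached to a given Higgs bundle. The canonical bundle of the closed fibre $U=T^*C$ of $\cU$ is trivial, so $E$ is neutral. As $E$ is pure of dimension one, so are its stable factors. They correspond to Higgs bundles whose endomorphisms are scalars, and they lift by Proposition \ref{PropSimpleHiggs}.

By Theorem \ref{ThmMain}, $E$ has a lift $\cE$. The intersection of $\Supp\cE$ with the section at infinity is proper over $R$ and has empty closed fibre, so it is empty. Hence $\cE$ corresponds to an $R$-flat pair $(\cV,\vartheta)$ lifting the given Higgs bundle. The sheaf $\cV$ is a vector bundle, being a lift of one.
\end{proof}

\begin{coro}\label{CoroEtale}
Let $\mathfrak X\to B$ be a smooth projective morphism of schemes of finite type over $k$. Let $b\in B(k)$ be a point whose fibre $X$ is a K3 or abelian surface. Assume that every line bundle on $X$ extends to $\mathfrak X$. Then every coherent sheaf on $X$ extends to a flat family of sheaves over some \'etale neighbourhood of $b$.
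\end{coro}

\begin{proof}
Corollary \ref{CoroAll} gives a lift over the completion of $\cO_{B,b}$. The functor of isomorphism classes of flat, finitely presented families of sheaves is locally of finite presentation. By Artin approximation \cite[Theorem 1.12]{Ar}, there is a family over the henselisation of $\cO_{B,b}$ with the same closed fibre. It is defined over an \'etale neighbourhood of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $0=E_0\subset\dots\subset E_m=E$ be the Harder--Narasimhan filtration, with factors $A_j$. Each $A_j$ is neutral and semistable, and its stable factors lift. By Proposition \ref{PropRad}, it has a lift $\cA_j$ carrying a radical flag.

We construct lifts $\cE_j$ of $E_j$ by induction, starting with $\cE_0=0$. By Remark \ref{RemNeutral}, the sheaf $A_j\tw1$ is semistable, with the same Hilbert polynomial as $A_j$. Hence $A_i\succ A_j\tw1$ for all $i<j$. It follows from (S2) that
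\[\Hom(E_{j-1},A_j\tw1)=0.\]
So $\cE_{j-1}$ is compatible with $\cA_j$. By Lemma \ref{LemGlue}(1), the extension $E_j$ of $A_j$ by $E_{j-1}$ lifts to an extension $\cE_j$ of $\cA_j$ by $\cE_{j-1}$. The sheaf $\cE_m$ has the required properties.
\end{proof}

\subsection{Extension to Calabi--Yau categories}\label{SectCY}

Let $\cZ$ be a smooth projective $R$-scheme of any dimension. Let $\cD$ be an $R$-linear admissible subcategory of the category of perfect complexes on $\cZ$, with closed fibre $D$. Assume that
\[\RHom(\cB,\cA)\simeq\RHom(\cA,\cB)^\vee[-2]\qquad\text{for all }\cA,\cB\in\cD.\]
Assume also that $D$ has a Bridgeland stability condition, for which the semistable objects of each phase form a category of finite length.

\begin{prop}\label{PropCY}
An object of $D$ lifts to $\cD$ if all its stable factors do.
\end{prop}

\begin{proof}
The proofs of Lemmas \ref{LemDual} and \ref{LemGlue}(2) use only the duality above. They therefore hold in $\cD$, with the twists omitted.

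Let $E$ be semistable. Form its radical filtration among the semistable objects of its phase, and put $\cT^i=[T^i]$ as in Section \ref{SectRad}. Suppose that the projection $E^{i+1}\to T^{i+1}$ has been lifted to $\cE^{i+1}\to\cT^{i+1}$. Every morphism $E^{i+1}\to T^i$ factors through $T^{i+1}$, so it lifts by \eqref{EqPoly}. Lemma \ref{LemGlue}(2) then lifts the triangle $E^{i+1}\to E^i\to T^i$. By descending induction, $E$ lifts.

For a general $E$, let $B\to E\to A$ be the triangle in which $A$ is the Harder--Narasimhan factor of smallest phase. Then $\Hom(B,A)=0$. We conclude by Lemma \ref{LemGlue}(2) and induction on the number of factors.
\end{proof}

\begin{ex}
The Kuznetsov components of a family of smooth cubic fourfolds over a complex variety satisfy these assumptions, after completing the base at a point. The stability conditions are constructed in \cite{BLMS}. By \cite[Theorem 1.4]{Pe}, the moduli stack of simple objects without negative self-extensions is smooth over the base, provided that their class extends to a section of topological $K$-theory which is Hodge on every fibre. Hence \textit{every} object of the Kuznetsov component deforms over the completed base, if the classes of its stable factors extend in this way.
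\end{ex}

\subsection{Lifting to characteristic zero}

The hypothesis on line bundles cannot be avoided by letting the deformation depend on the sheaf. One vector bundle can force many line bundles to lift at once.

\begin{lem}\label{LemSum}
Let $L_1,\dots,L_m$ be line bundles on $X$, with $H^1(X,L_i^{-1}\otimes L_j)=0$ for all $i\neq j$. If $L_1\oplus\dots\oplus L_m$ lifts to $\cX$, then so does each $L_i$.
\end{lem}

\begin{proof}
Apply Lemma \ref{LemQuot} to a lift $\cP$ of the sum, with $G=L_i$ and $S=\bigoplus_{j\neq i}L_j$. The group $\Ext^1(G,S)$ vanishes, so $L_i$ lifts by Remark \ref{RemQuot}.
\end{proof}

\begin{rem}
If $L$ is sufficiently ample, the bundle $L\oplus L^{-1}$ has trivial determinant, but lifts only if $L$ does. In Corollary \ref{CoroAll}(2), it is thus not enough to assume that the determinant of the sheaf itself lifts.
\end{rem}

\begin{ex}\label{ExSuper}
Let $X$ be a K3 or abelian surface in characteristic $p$, whose Picard number equals its second Betti number $b_2$. Put $m=b_2-1$, so that $m=21$ or $m=5$. Choose numerically independent line bundles $H,M_2,\dots,M_m$, with $H$ ample. Set $M_1=\cO_X$, and
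\[L_i=M_i\otimes H^{\otimes in},\qquad E=L_1\oplus\dots\oplus L_m.\]
For large $n$, the hypothesis of Lemma \ref{LemSum} holds, by Serre vanishing and Serre duality. The $L_i$ are numerically independent and $L_1$ is ample. By the Hodge index theorem, their intersection matrix is nondegenerate.

Suppose that $E$ lifts to some $\cX$, over a domain $R$ of characteristic zero. Then all the $L_i$ lift. Intersection numbers are constant in the family, so the geometric generic fibre has Picard number at least $b_2-1$. That fibre has the same Betti numbers and the same $\chi(\cO)$ as $X$. It therefore has $h^{2,0}=1$ and $h^{1,1}=b_2-2$, a contradiction.
\end{ex}

\begin{coro}\label{CoroK3}
Let $X$ be a K3 surface over $k$, of characteristic $p>2$. The following are equivalent.
\begin{enumerate}
\item $X$ has finite height.
\item There is a smooth projective lift of $X$ over $W(k)$ to which every coherent sheaf on $X$, and every object of $D^b(X)$, lifts.
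\item Every vector bundle on $X$ lifts to some smooth projective deformation of $X$, over some complete Noetherian local domain of characteristic zero with residue field $k$.
\end{enumerate}
\end{coro}

\begin{proof}
By \cite[Corollary 4.2]{LM}, a K3 surface of finite height is the closed fibre of a smooth projective $\cX$ over $W(k)$, such that $\mathrm{Pic}(\cX)\to\mathrm{Pic}(X)$ is an isomorphism. So (1) implies (2), by Corollary \ref{CoroAll}. Clearly (2) implies (3).

If $X$ has infinite height, then its Picard number is $22$. This is Artin's conjecture, a consequence of the Tate conjecture for K3 surfaces in odd characteristic \cite{MP}; see \cite[Chapter 17]{Hu}. Example \ref{ExSuper} then shows that (3) fails.
\end{proof}

\begin{rem}
Every line bundle on an ordinary abelian variety lifts to its canonical lift \cite[Appendix]{MS}. By Corollary \ref{CoroAll}, every coherent sheaf on an ordinary abelian surface therefore lifts to the canonical lift, for every $p$.
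\end{rem}

\end{document}
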